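\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
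\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Non-linear Hopf manifolds embed isometrically\\[3mm]
in the optimal dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every Hopf manifold $H$ is known to embed holomorphically in a linear Hopf
manifold. We compute the least possible dimension of the target, for every
$H$. Below this dimension there is not even an immersion. In this dimension
there is an embedding which induces every locally conformally K\"ahler (LCK)
metric of $H$ from an LCK metric of the target. For $n=\dim H\geq 3$ the
optimal dimension cannot be bounded in terms of $n$. If the resonances have
order at most $r$, it is at most $\lfloor (n-1)^2/4\rfloor r+2n-2$. For
$r\geq 3$ this bound is attained when $n=3,4$, and it is asymptotically sharp
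as $n+r\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma$ be an invertible holomorphic contraction of $\C^n$, $n\geq 2$,
centered in $0$. The compact manifold
$H=(\C^n\setminus 0)/\langle\gamma\rangle$ is called a {\bf Hopf manifold},
and a {\bf linear Hopf manifold} when $\gamma$ is linear. By the
Poincar\'e--Dulac theorem (see \cite{St}), $\gamma$ is polynomial in suitable
coordinates. Its non-linear terms come from the {\bf resonances}
$\lambda_i=\lambda_{j_1}\cdots\lambda_{j_k}$ between the eigenvalues of its
differential; the number $k$ is the order of the resonance.

Hopf manifolds are not K\"ahler, but the linear ones carry locally conformally
K\"ahler (LCK) metrics (\cite{GO,KO,OVpot}). Ornea and Verbitsky
\cite{OVnl} extended this to all Hopf manifolds by embedding them in linear
ones. Their theorem applies to any quotient
$(V\setminus o)/\langle\gamma\rangle$, where $\gamma$ is an invertible
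contraction of a Stein variety $V$ centered in $o$. An embedding theorem of
this kind goes back to Kato \cite{Ka}. The Stein assumption is superfluous,
and $V$ is in fact a quasi-homogeneous affine variety
(\cite{OVcones,Mo,OVcoh}).

These results leave two questions. How large does the linear Hopf manifold
have to be? Which LCK metrics on $H$ are induced from it? For the first
question there is a classical upper bound, obtained by adding all resonant
monomials as new coordinates (see \cite{GW} for vector fields). With
resonances of order $r$, this can take about $r^{n-2}/(n-2)!$ coordinates.
For the second, Angella and Zedda \cite{AZ} found obstructions when the target
is a classical Hopf manifold with its standard metric. When the metric of the
target is allowed to vary, there are extension theorems for K\"ahler metrics
(\cite{CGZ}) and for Sasakian ones (\cite{OVsas}).

In this paper we answer both questions for every Hopf manifold
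(Theorem \ref{main}). In Poincar\'e--Dulac coordinates, let $\m$ be the ideal
of polynomials vanishing in $0$, and $D:\m\to\m$ the logarithm of the
unipotent part of $\gamma^*$. We prove that the least dimension of a linear
Hopf manifold containing $H$ is
\[
e(\gamma)=\sum_{j\geq 0}\dim\frac{\m}{\m^2+D\m+\ker D^j}.
\]
The same number is optimal for immersions. Moreover, there is an embedding in
this dimension for which {\em every} LCK metric on $H$ extends to an LCK metric
on the target.

In particular, there is no Whitney-type bound. For $r\geq2$, the Hopf threefold
defined by
\[
(x,y,z)\mapsto\big(\lambda x,\ \lambda(y+x),\ \lambda^r(z+y^r)\big)
\]
needs dimension exactly $r+4$. In general, let $E(n,r)$ be the largest
dimension needed for an $n$-dimensional Hopf manifold with resonances of order
at most $r$. We show (Theorem \ref{bounds}) that for all $n,r\geq 3$
\[
\Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor r-\sqrt6\,n^{3/2}
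\ \leq\ E(n,r)\ \leq\
\Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor r+2n-2 .
\]
We also compute $E(n,r)$ exactly when $n\leq 4$ or $r\leq 2$. In the other
cases we do not determine the lower order term.

The formula for $e(\gamma)$ makes sense for a contraction of any complex
variety $V$, and gives the least dimension of an equivariant linear embedding
of $V$ (Theorem \ref{cone}). This alone does not settle the problem for $H$,
because an embedding of $H$ can lift to a map which is degenerate in the origin
(Example \ref{degenerate}). We get around this by using a translation which
commutes with $D$ and moves the origin to a point of $\C^n\setminus 0$.

Equivariant maps are constructed with the Riesz--Schauder theorem, following
\cite{OVnl}. Metrics are extended by gluing plurisubharmonic functions with
the regularized maximum (\cite[Ch.~I, \S5]{De}), a technique applied to LCK
metrics by Brunella \cite{Br}.

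\section{Prerequisites}

\subsection{Contractions and LCK metrics}

A {\bf variety} is a reduced complex space of positive dimension.

\begin{definition}
An automorphism $\gamma$ of a variety $V$ is a {\bf contraction centered in}
$o\in V$ if $\gamma(o)=o$ and $\gamma^k\to o$ uniformly on compact sets as
$k\to+\infty$. Thus all our contractions are invertible. A {\bf linear
contraction} is an element of $\mathrm{GL}(N,\C)$ with all eigenvalues in the
open unit disc.
\end{definition}

\begin{definition}
A Hermitian metric on a complex manifold is {\bf LCK} if its pullback to some
Galois covering is conformal to a K\"ahler metric $\omega$ which the deck group
multiplies by constants. It is {\bf LCK with potential} if one can take
$\omega=dd^c\phi$, where $\phi$ is a positive function which the deck group
multiplies by constants.
\end{definition}

We write ``psh'' for ``plurisubharmonic''. The next lemma is essentially
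contained in \cite{GO,KO,OVpot}. We include a proof because we need all values
of $c$.

\begin{lemma}\label{potential}
Let $A$ be a linear contraction of $\C^N$, and $0<c<1$. Then there is a smooth,
positive, strictly psh function $\psi$ on $\C^N\setminus 0$ such that
$\psi\circ A=c\psi$.
\end{lemma}

\pf
Let $A_0$ be the diagonal matrix with the same eigenvalues $\lambda_i$ as $A$.
Define a smooth function $\tau$ on $\C^N\setminus0$ by
$\sum|z_i|^2|\lambda_i|^{2\tau}=1$. Then $\tau\circ A_0=\tau-1$. As a function
of the variables $\log|z_i|$, it has convex epigraph, hence $\tau$ is psh. Its
level sets are ellipsoids, hence $dd^c\tau$ is positive definite on
$\ker\partial\tau$. Therefore $c^{-\tau}$ is strictly psh.

Using a partition of unity, write $c^{-\tau}=\sum_{k\in\Z}c^{-k}\chi\circ A_0^k$,
where $\chi\geq 0$ is smooth with compact support in $\C^N\setminus 0$. After a
conjugation, $A$ is as close to $A_0$ as we wish. Then
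$\psi:=\sum_k c^{-k}\chi\circ A^k$ is $C^2$-close to $c^{-\tau}$ on a fixed
compact shell which meets all non-zero orbits of $A$. Hence $\psi$ is positive
and strictly psh. \epf

\subsection{Extension of plurisubharmonic functions}

A function on a variety is psh if it is locally the restriction of a psh
function under an embedding in $\C^N$. We use the following known results.

\begin{theorem}\label{psh}
\begin{enumerate}
\item[(i)] (\cite{FN}) An upper semicontinuous function on a variety is psh if
its pullback to every holomorphic disc is subharmonic or identically
$-\infty$. In particular, a continuous function which is psh outside of a point
is psh.
\item[(ii)] (\cite{Co}, see also \cite{CGZ}) A psh function on a closed
subvariety of $\C^N$ extends to a psh function on $\C^N$.
\item[(iii)] (\cite{Ha}) For $n\geq 2$, a closed positive $(1,1)$-current on
$\C^n\setminus 0$ extends to a closed positive current on $\C^n$.
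\end{enumerate}
\end{theorem}

\subsection{Jordan blocks of nilpotent operators}

A {\bf module} is a vector space with a locally nilpotent operator, always
denoted by $D$. For a surjective morphism $d:P\to Q$ of modules, with
$\dim Q<\infty$, put
\begin{equation}\label{bj}
b_j:=\dim\frac{Q}{DQ+d(\ker D^j|_P)},\qquad j\geq 0.
\end{equation}
These numbers vanish for large $j$.

\begin{lemma}\label{jordan}
\begin{enumerate}
\item[(i)] Let $W\to P$ be a morphism from a finite-dimensional module, such that
the composition $W\to Q$ is onto. Then $W$ has at least $b_j$ Jordan blocks of
size $>j$, for each $j$. In particular, $\dim W\geq\sum_j b_j$.
\item[(ii)] There is a submodule $W\subset P$ with $d(W)=Q$ and
$\dim W=\sum_j b_j$.
\end{enumerate}
\end{lemma}

\pf
The number of Jordan blocks of size $>j$ is the dimension of
$W/(DW+\ker D^j|_W)$. This space maps onto the quotient in \eqref{bj}, which
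proves (i).

Let $F_j\subset Q/DQ$ be the image of $\ker D^j|_P$; it has codimension $b_j$.
Choose a basis of $Q/DQ$ adapted to the filtration $0=F_0\subset F_1\subset\cdots$.
Lift each basis vector lying in $F_j\setminus F_{j-1}$ to $\ker D^j|_P$, and let
$W$ be the submodule generated by the lifts. Then $d(W)+DQ=Q$, hence $d(W)=Q$
because $D$ is nilpotent on $Q$. Also,
$\dim W\leq\sum_{j\geq1} j(b_{j-1}-b_j)=\sum_j b_j$, and equality follows from
(i). \epf

\section{Linear embeddings of holomorphic contractions}

Let $\gamma$ be a contraction of a variety $V$ centered in $o$. Let
$\m_o\subset\calo_{V,o}$ be the maximal ideal, $T^*=\m_o/\m_o^2$ the cotangent
space, and $\lambda_1,\dots,\lambda_n$ the eigenvalues of $\gamma^*$ on $T^*$.

A holomorphic function on $V$ is {\bf $\gamma$-finite} if it lies in a
finite-dimensional $\gamma^*$-invariant space. These functions form an algebra
$R$. It is the direct sum of the root spaces $R_\mu$ of $\gamma^*$, and
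$R_\mu R_\nu\subset R_{\mu\nu}$. Let $\m\subset R$ be the ideal of $o$, and
$d:\m\to T^*$ the differential in $o$. Note that $R_\mu\subset\m$ for
$\mu\neq1$.

The following proposition is known in substance
(\cite{Ka,OVnl,Mo,OVcoh}). We prove it in the form we need.

\begin{proposition}\label{finite}
\begin{enumerate}
\item[(i)] We have $0<|\lambda_i|<1$, and $d:\m\to T^*$ is onto.
\item[(ii)] Let $W\subset\m$ be a finite-dimensional $\gamma^*$-invariant space
with $d(W)=T^*$. Then the evaluation map $\Psi:V\to W^*$ is a closed embedding,
and $\Psi\circ\gamma=A\circ\Psi$ for a linear contraction $A$.
\item[(iii)] Let $z_i\in R_{\lambda_i}$ be such that $dz_1,\dots,dz_n$ is a basis
of $T^*$. Then $R_\mu$ is spanned by the monomials $z^a$ with $\lambda^a=\mu$.
\end{enumerate}
\end{proposition}

\pstep
Choose a relatively compact open neighbourhood $U$ of $o$ with a bounded local
embedding, and $k>0$ with $\gamma^k(\overline U)\subset U$. Let $B$ be the Banach
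space of bounded holomorphic functions on $U$ vanishing in $o$. The map
$d:B\to T^*$ is continuous and onto. The operator $L=(\gamma^k)^*$ is compact on
$B$ by Montel's theorem, and $L^mf\to 0$ for each $f\in B$. Hence
$|\lambda_i|<1$. Since $\gamma$ is invertible, $\lambda_i\neq0$.

By the Riesz--Schauder theorem (\cite[Section 5.2]{Fr}), there is an invariant
decomposition $B=B'\oplus B''$, where $B'$ is the finite-dimensional sum of the
root spaces of $L$ for the numbers $\lambda_i^k$, and all $L-\lambda_i^k$ are
invertible on $B''$. The product of these operators vanishes on $T^*$, so
$d(B'')=0$ and $d(B')=T^*$. The formula
$f=\big((L|_{B'})^{-m}f\big)\circ\gamma^{km}$ extends each $f\in B'$ to
$\bigcup_m\gamma^{-km}(U)=V$. The extensions are $\gamma^k$-finite, hence
$\gamma$-finite. This proves (i).

\step{2}
In (ii), let $A$ be the transpose of $\gamma^*|_W$. It is a contraction, because
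$f\circ\gamma^m\to0$ for $f\in W$. The map $\Psi$ is an embedding near $o$. By
equivariance, it is injective and is a local embedding everywhere.

To see that $\Psi$ is proper, take a compact neighbourhood $K$ of $o$. For
$y\notin K$, let $m(y)$ be the least $m\geq 0$ with $\gamma^{m+1}(y)\in K$. Then
$\gamma^{m(y)}(y)\in\gamma^{-1}(K)\setminus K$, and on this set $|\Psi|$ is
bounded away from zero. When $y$ tends to infinity, so does $m(y)$, and hence so
does $\Psi(y)=A^{-m(y)}\Psi(\gamma^{m(y)}y)$.

\step{3}
Let $f\in R_\mu$. Take $k$ such that $\lambda^a\neq\mu$ whenever $|a|\geq k$. The
space $\calo_{V,o}/\m_o^k$ is spanned by the monomials $z^a$, which are root
vectors. Subtracting from $f$ a combination of monomials with $\lambda^a=\mu$,
we may assume that $f\in\m_o^k$. For $l\geq k$, the number $\mu$ is not an
eigenvalue of $\gamma^*$ on $\m_o^l/\m_o^{l+1}$. Hence the germ of $f$ lies in
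$\bigcap_l\m_o^l=0$. Thus all functions in the finite-dimensional invariant
space generated by $f$ vanish on a common neighbourhood of $o$. Their common
zero set is $\gamma$-invariant, so $f=0$. \epf

Let $S$ be the automorphism of the algebra $R$ which acts on $R_\mu$ as
multiplication by $\mu$. Then $S^{-1}\gamma^*$ is a locally unipotent
automorphism. Therefore
\[
\gamma^*=S\exp D,
\]
where $D$ is a locally nilpotent derivation preserving each $R_\mu$. In the same
way $D$ acts on $T^*$, and $d:\m\to T^*$ is a morphism of modules.

\begin{definition}
Let $b_j(\gamma)$ be the numbers \eqref{bj} for $d:\m\to T^*$. The {\bf linear
dimension} of $\gamma$ is $e(\gamma):=\sum_{j\geq0}b_j(\gamma)$.
\end{definition}

\begin{remark}\label{compute}
By Proposition \ref{finite} (iii), $\ker d=\m^2$, so this is the number given in
the Introduction. It is the sum of the contributions of the maps
$R_\mu\to T^*_\mu$, where $\mu$ runs over the distinct numbers $\lambda_i$.
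These spaces are finite-dimensional, so $e(\gamma)$ is found by linear algebra
on the resonant monomials.

Let $\deg_D f$ be the degree of $\exp(sD)f$ as a polynomial in $s$. It is
subadditive on products, and additive if $V=\C^n$. If $\dim T^*_\mu=1$, the
contribution of $\mu$ is $1+\min\{\deg_Df\mid f\in R_\mu,\ df\neq0\}$.
\end{remark}

\begin{theorem}\label{cone}
Let $\gamma$ be a contraction of a variety $V$ centered in $o$. Then there is a
closed embedding $\Psi:V\to\C^N$, with $N=e(\gamma)$, and a linear contraction
$A$ such that $\Psi\circ\gamma=A\circ\Psi$. No such embedding exists for
$N<e(\gamma)$. In particular, $(V\setminus o)/\langle\gamma\rangle$ embeds in a
linear Hopf manifold of dimension $e(\gamma)$.
\end{theorem}

\pf
Apply Lemma \ref{jordan} (ii) to each map $R_\mu\to T^*_\mu$. The sum $W$ of the
resulting submodules is invariant under $S$ and $D$, hence under $\gamma^*$. It
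has dimension $e(\gamma)$, and Proposition \ref{finite} (ii) gives the
embedding. Conversely, an equivariant embedding $\Psi$ sends $o$ to $0$. It
gives an equivariant map $(\C^N)^*\to\m$ whose composition with $d$ is onto,
and Lemma \ref{jordan} (i) applies. \epf

\section{Extension of LCK metrics}

A function $\phi$ with $A^*dd^c\phi=c\,dd^c\phi$ is multiplied by $c$ only up to
a pluriharmonic term, and it need not be positive. To treat all LCK metrics on
a Hopf manifold, we allow for both possibilities.

\begin{theorem}\label{extension}
Let $A$ be a linear contraction of $\C^N$, and $V\subset\C^N$ a closed
subvariety such that $A(V)=V$ and $V\setminus 0$ is smooth. Let $0<c<1$, let $F$
be a holomorphic function on $\C^N$, and let $\phi$ be a smooth, strictly psh
function on $V\setminus 0$ with
\[
\phi\circ A=c\phi+\Re F.
\]
Then $\phi$ extends to a smooth, strictly psh function $\Phi$ on
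$\C^N\setminus 0$ satisfying the same equation. If $F=0$ and $\phi>0$, one can
take $\Phi>0$.
\end{theorem}

\pstep
We may assume that $V\neq\C^N$. We first construct a continuous function
$u\geq0$ on $\C^N$, with zero set $V$, which is smooth and psh outside of $V$
and satisfies $u\circ A=\sqrt c\,u$.

Choose linear coordinates which are root vectors of $A^*$. Let $h$ be a
holomorphic germ in $0$ vanishing on $V$. Group its Taylor series as
$\sum_\mu h_\mu$, where $h_\mu$ is a polynomial root vector with eigenvalue
$\mu$. In each $\calo_{V,0}/\m_0^k$ the images of the $h_\mu$ lie in distinct
root spaces and sum to zero. Hence every $h_\mu$ vanishes on the germ of $V$.
It follows that the ideal $I$ of polynomials vanishing on this germ defines $V$
near $0$, and by invariance it defines $V$ everywhere.

For $k$ large, the polynomials of degree $\leq k$ in $I$ form a
finite-dimensional invariant space generating $I$. It gives a map
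$G:\C^N\to\C^s$ with $G^{-1}(0)=V$ and $G\circ A=B\circ G$, where $B$ is a linear
contraction. Let $\psi_B$ be given by Lemma \ref{potential} for $B$ and
$\sqrt c$, extended by $\psi_B(0)=0$. Put $u:=\psi_B\circ G$.

\step{2}
Let $\psi$ be given by Lemma \ref{potential} for $A$ and $\sqrt c$. The function
$t:=-2\log\psi/\log c$ is proper on $\C^N\setminus0$, and $t\circ A=t-1$. Denote
by $\Sigma$ the compact shell $\{|t|\leq1\}$. Consider the invertible affine
operator
\[
Pg:=c^{-1}(g\circ A-\Re F).
\]
It preserves strict plurisubharmonicity and commutes with maxima. We are looking
for a $P$-invariant extension of $\phi$.

Take a partition of unity $\sum_k\chi(t-k)=1$ with $\chi$ compactly supported.
Then $\sigma:=\sum_k\chi(t-k)P^k(0)$ is smooth and $P$-invariant. Hence
$(\phi-\sigma)/\psi^2$ is a function on the compact submanifold
$M=(V\setminus0)/\langle A\rangle$ of $(\C^N\setminus 0)/\langle A\rangle$.
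Extend it to a smooth function $v$ on this Hopf manifold. Let $\rho$ be a smooth
function there, equal near $M$ to the squared distance to $M$. Along
$V\setminus0$, the Levi form of $\psi^2\rho$ is semipositive with kernel $TV$.
Therefore, for $C$ large and $\epsilon$ small, the $P$-invariant extension
\[
\phi_1:=\sigma+\psi^2(v+C\rho)
\]
of $\phi$ is strictly psh on the invariant neighbourhood
$U:=\{u<\epsilon\psi\}$ of $V\setminus 0$.

\step{3}
We construct a smooth, strictly psh function $g$ on $\C^N$ such that
\begin{equation}\label{g}
g<\phi\ \text{ on }V\cap\Sigma,\qquad
P^{\pm1}g>g\ \text{ on }V\cap\{t=\pm1\}.
\end{equation}
Let $\beta\geq0$ be a smooth function supported in $(-1,1)$, with $\beta(0)=1$.
Since $M$ is compact, $\phi-\kappa\psi^2$ is strictly psh on $V\setminus0$ for
small $\kappa>0$. Choose $\delta>0$ so small that
$\psi':=\psi+\delta\beta(t)$ is psh on $\C^N\setminus0$, and
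\[
\phi':=\phi-\kappa\psi^2+\delta\beta(t)
\]
is psh and less than $\phi$ on $V\setminus0$. On $V\cap\{t=\pm1\}$ we have
$P^{\pm1}\phi'-\phi'=c^{\mp1}\delta>0$. Thus $\phi'$ satisfies \eqref{g}.

Iterating the equation for $\phi$ shows that $\phi\circ A^k$ tends to
$\Re F(0)/(1-c)$, uniformly on $V\cap\Sigma$. Hence $\phi'$ extends continuously
to $V$. By Theorem \ref{psh} (i) and (ii), it extends to a psh function on
$\C^N$. The standard smoothings of this extension decrease to it. By Dini's
theorem they converge uniformly on $V\cap\Sigma$. We take for $g$ a sufficiently
close smoothing, plus a small multiple of $|z|^2$. If $\phi>0$, we can also
arrange that $g>0$ on $V\cap\Sigma$.

\step{4}
We modify $g$ so that the second inequality in \eqref{g} also holds away from
$V$. For $\eta>0$, the function $w_\eta:=\eta^{-1}(u+\eta\psi')^2$ is continuous
on $\C^N\setminus 0$, and smooth and psh outside of $V$. On $\{t=\pm1\}$,
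\begin{align*}
c^{\mp1}w_\eta\circ A^{\pm1}-w_\eta
&=\eta^{-1}\Big[\big(u+\eta\psi+\eta\delta c^{\mp1/2}\big)^2-(u+\eta\psi)^2\Big]\\
&\geq 2\delta\sqrt c\,u .
\end{align*}
By \eqref{g} and compactness, there is $K>0$ such that
$P^{\pm1}g-g+2K\delta\sqrt c\,u>0$ on $\{t=\pm1\}$. Put $\Theta:=g+Kw_\eta$. For
every $\eta$ we get
\begin{equation}\label{th1}
P^{\pm1}\Theta>\Theta\ \text{ on }\{t=\pm1\}.
\end{equation}
On $V$ we have $w_\eta=\eta\psi'^2$, while everywhere $w_\eta\geq u^2/\eta$.
Therefore, for $\eta$ small,
\begin{equation}\label{th2}
\Theta<\phi_1\ \text{ on }V\cap\Sigma,\qquad
\Theta>\phi_1\ \text{ on }\Sigma\setminus U.
\end{equation}
If $\phi>0$, then for $\eta$ small we also have $\Theta>0$ on $\Sigma$.

\step{5}
Choose $\epsilon'>0$ so small that these strict inequalities persist when any
constants from $[-\epsilon',\epsilon']$ are added to the occurrences of
$\Theta$. For a sequence $h=(h_k)_{k\in\Z}$ in this interval, let $\Phi_h$ be the
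pointwise maximum of the functions
\[
\phi_1\ \text{ on }U,\qquad
P^k(\Theta+h_k)\ \text{ on }\{|t-k|<1\},\quad k\in\Z.
\]
The domains form a locally finite open cover of $\C^N\setminus 0$. By
\eqref{th1} and \eqref{th2}, near a boundary point of its domain each function
is smaller than another one, whose domain contains that point. Also,
$\Phi_h=\phi_1$ near $V\setminus0$. Thus $\Phi_h$ is locally the maximum of a
finite list of smooth, strictly psh functions, and the list can be chosen
independently of $h$.

Let $\Phi$ be the average of $\Phi_h$, where the $h_k$ are independent and have
the same smooth density supported in $[-\epsilon',\epsilon']$. Locally this is a
regularized maximum. It is smooth, because all arguments except possibly
$\phi_1$ are convolved, and the maximum commutes with adding a common constant.
It is strictly psh, because locally the functions $\Phi_h$ remain psh after
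subtracting one and the same positive multiple of $|z|^2$. Finally, $P$ acts on
the family $\Phi_h$ by shifting $h$, so $P\Phi=\Phi$. By construction
$\Phi=\phi$ on $V\setminus0$, and $\Phi>0$ if $F=0$ and $\phi>0$. \epf

\begin{corollary}\label{isometric}
In the setting of Theorem \ref{cone}, assume that
$M=(V\setminus o)/\langle\gamma\rangle$ is smooth. Consider an LCK metric on $M$
whose pullback to $V\setminus o$ is conformal to $dd^c\phi$, where
$\gamma^*\phi=c\phi+\Re f$, $0<c<1$, and $f$ is holomorphic on $V$. Then this
metric is induced by an LCK metric on the linear Hopf manifold of dimension
$e(\gamma)$ given by Theorem \ref{cone}. If $f=0$ and $\phi>0$, the latter
metric can be chosen with potential.
\end{corollary}

\pf
Extend $f$ to $\C^N$ by Cartan's theorem B (by zero if $f=0$), and apply
Theorem \ref{extension}. With $\psi$ as in its proof, $\psi^{-2}dd^c\Phi$ is an
LCK metric on the linear Hopf manifold. On $M$ it differs from the given metric
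by a positive smooth factor, which we extend to the whole manifold. \epf

\section{The optimal embedding of a Hopf manifold}

\begin{theorem}\label{main}
Let $H=(\C^n\setminus0)/\langle\gamma\rangle$ be a Hopf manifold, $n\geq2$.
\begin{enumerate}
\item[(i)] There is a holomorphic embedding of $H$ in a linear Hopf manifold $L$
of dimension $e(\gamma)$, such that every LCK metric on $H$ is the restriction of
an LCK metric on $L$. Metrics with potential extend to metrics with potential.
\item[(ii)] Suppose that $H$ admits a holomorphic immersion in a linear Hopf
manifold $(\C^N\setminus0)/\langle A\rangle$. Then $A$ has at least
$b_j(\gamma)$ Jordan blocks of size $>j$, for each $j\geq0$. In particular,
$N\geq e(\gamma)$.
\end{enumerate}
\end{theorem}

\pstep
Take the embedding of Theorem \ref{cone}. An LCK metric on $H$ gives a K\"ahler
form $\omega$ on the universal cover $\C^n\setminus0$, with
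$\gamma^*\omega=c\omega$. By Theorem \ref{psh} (iii), $\omega=dd^c\phi$, where
$\phi$ is psh on $\C^n$ and smooth outside of $0$. The function
$\gamma^*\phi-c\phi$ is pluriharmonic on $\C^n\setminus0$. Hence it is the real
part of a holomorphic function, which is entire by Hartogs' theorem.

Smoothing $\phi$ and using Stokes' formula, we see that the integral of
$d^c\phi\wedge\omega^{n-1}$ over any sphere centered in $0$ is non-negative. By
Stokes' formula again, the punctured unit ball has finite $\omega$-volume. This
ball contains disjoint sets $\gamma^k(\Omega)$, $k\geq0$, for a small open set
$\Omega$, and their volumes are proportional to $c^{nk}$. Hence $c<1$, and
Corollary \ref{isometric} applies. If the metric has a potential, we apply it to
that potential instead. This proves (i).

\step{2}
Choose $z_1,\dots,z_n$ as in Proposition \ref{finite} (iii), such that
$|\lambda_1|\geq\dots\geq|\lambda_n|$ and $D(dz_i)$ is a combination of the
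$dz_j$ with $j<i$. A non-linear monomial $z^a$ with $\lambda^a=\lambda_i$
involves only variables with $|\lambda_j|>|\lambda_i|$. Hence
\[
Dz_i\in\C[z_1,\dots,z_{i-1}].
\]
The closed embedding of Theorem \ref{cone} is given by polynomials in the $z_i$.
Therefore $z:\C^n\to\C^n$ is a proper injective immersion, that is, a global
coordinate system, and $R=\C[z_1,\dots,z_n]$.

No coefficient of $D$ depends on $z_n$. Thus $D$ commutes with $\tau^*$, where
$\tau$ is the translation by $p=(0,\dots,0,1)$. Since $D$ kills constants and
$DR\subset\m$, the map
\begin{equation}\label{translate}
R\to\m,\qquad f\mapsto\tau^*f-f(p),
\end{equation}
is a morphism of modules. Its composition with $d$ is the differential in $p$.

\step{3}
An immersion as in (ii) lifts to an immersion
$\Psi:\C^n\setminus0\to\C^N\setminus0$ with $\Psi\circ\gamma=A^k\circ\Psi$ for
some $k\in\Z$. Here $k\neq0$, since otherwise $\Psi$ would descend to the compact
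manifold $H$ and be constant. By Hartogs' theorem, $\Psi$ extends to $\C^n$.

Make $W=(\C^N)^*$ a module, using the logarithm of the unipotent part of
$(A^k)^*$. Its Jordan blocks have the same sizes as those of $A$. The pullback
$\Psi^*:W\to R$ intertwines $(A^k)^*$ with $\gamma^*$, hence it is a morphism of
modules. Compose it with \eqref{translate}. Since $\Psi$ is an immersion in $p$,
the resulting map $W\to\m\to T^*$ is onto. Lemma \ref{jordan} (i) now gives
(ii). \epf

\begin{example}\label{threefold}
Let $\gamma(x,y,z)=(\lambda x,\lambda(y+x),\lambda^r(z+y^r))$, with
$0<|\lambda|<1$ and $r\geq2$. The space $R_\lambda=\langle x,y\rangle$ contributes
$2$ to $e(\gamma)$. The space $R_{\lambda^r}=\Sym^r\langle x,y\rangle\oplus\C z$
is a single Jordan block of size $r+2$ generated by $z$, because
$(\lambda^{-r}\gamma^*-1)^{r+1}z=r!\,x^r$. Hence $e(\gamma)=r+4$.
\end{example}

\begin{example}\label{degenerate}
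By Theorem \ref{main} (ii), $H$ determines the sizes of the Jordan blocks of an
optimal target. It does not determine the eigenvalues. Let
\[
\gamma(x,y,z)=\big(\lambda x,\ \lambda^2(y+x^2),\ \lambda^3(z+2xy+x^3)\big),
\]
so that $D=x^2\partial_y+2xy\,\partial_z$. By Remark \ref{compute},
$e(\gamma)=1+2+3=6$. Both maps
\[
(y,\,x^2,\,z,\,xy,\,x^3,\,x)\qquad\text{and}\qquad
(y,\,x^2,\,z,\,xy,\,x^3,\,xz-y^2)
\]
are equivariant injective immersions of $\C^3\setminus0$, and give optimal
embeddings of $H$. The last eigenvalue is $\lambda$ in the first case and
$\lambda^4$ in the second. The second map is not an immersion in the origin.
\end{example}

\begin{remark}
For a singular variety $V$, the number $e(\gamma)$ is optimal for embeddings of
$V$, but in general it is only an upper bound for the quotient. Take the cone
over the rational normal curve of degree $k\geq4$, with a scalar contraction.
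Then $e(\gamma)=k+1$, while a general projection of the curve to $\C P^3$ embeds
the quotient in a linear Hopf manifold of dimension $4$.
\end{remark}

\section{Sharp bounds in terms of resonances}

\begin{definition}
The {\bf order} $w_i\geq1$ of the eigenvalue $\lambda_i$ is the largest $|a|$
such that $\lambda^a=\lambda_i$, where $a\in(\Z^{\geq0})^n$. The {\bf resonance
order} of $\gamma$ is $\max_iw_i$. We denote by $E(n,r)$ the maximum of
$e(\gamma)$ over all contractions of $\C^n$ of resonance order at most $r$.
\end{definition}

The resonance order is at most $\log\min_i|\lambda_i|/\log\max_i|\lambda_i|$.

To construct examples, give positive integer weights to the coordinates of
$\C^n$, and fix $0<|\lambda|<1$. Let $S$ multiply the polynomials of weight $w$
by $\lambda^w$. For any weight-preserving, locally nilpotent derivation $D$, the
formula $\gamma^*=S\exp D$ defines a contraction, because
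$(\gamma^m)^*=S^m\exp(mD)$.

\begin{example}\label{family}
Let $n=k+l$ and $r\geq2$. Take coordinates $y_1,\dots,y_k$ of weight $1$, spanning
a space $Y$, and $z_1,\dots,z_l$ of weight $r$. Put $Dy_1=0$ and $Dy_i=y_{i-1}$.
Decompose $\Sym^rY$ into Jordan blocks, and assume that there are at least $l$
of them. Choose $l$ blocks, of sizes $s_1,\dots,s_l$, and let $Dz_i$ be a
generator of the $i$-th one. Then $R_{\lambda^r}$ is the direct sum of the blocks
of sizes $s_i+1$ generated by the $z_i$, and of a submodule killed by $d$. Since
$R_\lambda=Y$ contributes $k$, we obtain
\[
e(\gamma)=n+s_1+\dots+s_l .
\]
\end{example}

\begin{theorem}\label{bounds}
Let $n\geq2$ and $q:=\lfloor(n-1)^2/4\rfloor$.
\begin{enumerate}
\item[(i)] If $n\geq3$, then $E(n,r)\leq qr+2n-2$. The same bound holds for
$e(\gamma)$, where $\gamma$ is a contraction of resonance order at most $r$ of
any variety with $\dim T^*=n$.
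\item[(ii)] If $n,r\geq3$, then $E(n,r)\geq qr-\sqrt6\,n^{3/2}$. Hence, in this
range, $E(n,r)/(qr)\to1$ as $n+r\to\infty$.
\item[(iii)] We have $E(n,1)=n$ and $E(n,2)=n+\lfloor n(n+1)/4\rfloor$. For
$r\geq3$,
\[
E(2,r)=3,\qquad E(3,r)=r+4,\qquad E(4,r)=2r+6.
\]
\end{enumerate}
\end{theorem}

\pstep
Decompose $T^*$ into Jordan blocks of $\gamma^*$. For a block of size $h$, lift a
generator to a root vector $f\in\m$. We call $f,Df,\dots,D^{h-1}f$ a {\bf chain},
and $f$ its {\bf head}. Take the elements of all chains as $z_1,\dots,z_n$. Each
has the order of its eigenvalue.

If $\lambda^a=\lambda_i$, then $\sum a_jw_j\leq w_i$, as one sees by substituting
the longest relation for each $\lambda_j$. For a head $f$ of order $w$, we have
$d(D^hf)=0$. By Proposition \ref{finite} (iii), $D^hf$ is a combination of
non-linear monomials $z^a$ with $\sum a_jw_j\leq w$. These involve only variables
of order $<w$. In particular, $D^hf=0$ if $w=1$.

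In each order $v$ which occurs, select a longest chain, and let $h_v$ be its
length. Put $h_v=0$ for the other $v$. An eigenvalue of largest modulus has order
$1$, so $h_1\geq1$. For $w\geq2$, put
\[
\Delta(w):=(h_1-1)w+\sum_{2\leq v<w}h_v\lfloor w/v\rfloor .
\]
We claim that $\deg_DD^hf\leq\Delta(w)$ for a head $f$ of order $w\geq2$, and that
\[
\deg_Dz_i\leq(h_1-1)w_i+\sum_{v\geq2}h_v\lfloor w_i/v\rfloor\quad\text{for all }i.
\]
The second inequality is clear in order $1$. If it holds in all orders $<w$, the
first one follows in order $w$, because $\lfloor\,\cdot\,/v\rfloor$ is
non-decreasing and superadditive. Then $\deg_Df\leq h_w+\Delta(w)$, which is the
second inequality in order $w$.

Let $G$ be the number of heads of order $\geq2$. The submodule generated by all
heads maps onto $T^*$. By Lemma \ref{jordan} (i),
\begin{equation}\label{upper}
e(\gamma)\leq n+G+\sum\Delta(w_i),
\end{equation}
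where the sum is over these $G$ heads $z_i$. Since $e(\gamma)\geq n$, this gives
$E(n,1)=n$.

\step{2}
Discard the head of the selected chain of order $1$. To each of the remaining
$n-1$ variables assign a number $x_i\in[0,1]$, equal to $w_i/r$ if $z_i$ is a head
of order $\geq2$, and to $0$ otherwise.

Let $z_i$ be a head of order $\geq2$. Then $\Delta(w_i)$ is the sum of
$\lfloor w_i/w_j\rfloor$ over the remaining variables $z_j$ which lie in selected
chains of order $<w_i$. Each term is at most $w_i(1-x_j)$. This is clear if
$x_j=0$. Otherwise $2\leq w_j<w_i\leq r$, and
\[
\lfloor w_i/w_j\rfloor\leq w_i-w_j\leq w_i(1-w_j/r).
\]
Therefore
\begin{equation}\label{cube}
\sum\Delta(w_i)\leq r\sum_{i\neq j}x_i(1-x_j)\leq rq .
\end{equation}
Indeed, the middle sum is affine in each variable, so it is largest in a vertex
of the cube $[0,1]^{n-1}$, where it equals $a(n-1-a)$ for an integer $a$. Since
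$G\leq n-1$, we get $e(\gamma)\leq qr+2n-1$. In particular, $E(2,r)\leq3$.

Let $n\geq3$. If $G\leq n-2$, (i) follows from \eqref{upper} and \eqref{cube}. If
$G=n-1$, all chains have length one. Let $z_j$ be the selected head of the lowest
order $\geq2$. Then $\Delta(w_j)=0$, so \eqref{cube} remains valid if we reset
$x_j=0$. The contribution of $z_j$ to $\Delta(w_i)$ for any other head of order
$\geq 2$ is strictly less than $w_i$, and such a head exists. Thus
$\sum\Delta(w_i)\leq qr-1$, and (i) follows again.

\step{3}
For (ii), use Example \ref{family} with $l=\lfloor(n-1)/2\rfloor$. Then
$l\leq k-1$ and $l(k-1)=q$. Regard $Y$ as an irreducible
$\mathfrak{sl}_2$-module with raising operator $D$. Put
$j=\lceil\sqrt{12l}\,\rceil-3$. Then $1\leq j\leq l$, because $(l+3)^2\geq12l$.

Consider the $\mathfrak{sl}_2$-weight $(k-1)r-2j\geq0$ in $\Sym^rY$. Its
multiplicity is the number of partitions of $j$ into at most $r$ parts, each at
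most $k-1$. This is at least the number of partitions of $j$ into at most three
parts. The latter is the integer nearest to $(j+3)^2/12$, hence it is at least
$l$. Thus $\Sym^rY$ has $l$ irreducible summands of dimension $>(k-1)r-2j$.
Choosing these blocks, we obtain
\[
e(\gamma)\geq qr-2lj\geq qr-2l\sqrt{12l}\geq qr-\sqrt6\,n^{3/2}.
\]

\step{4}
Let $r=2$. In the notation of Step 1, the variables of order $1$ span a module $Y$
of some dimension $k$. There are at most $n-k$ heads of order $2$, and for each of
them $D^hf\in\Sym^2Y$. Hence $e(\gamma)-n$ is at most the dimension of a submodule
of $\Sym^2Y$ with $n-k$ generators. For fixed generators, this dimension is lower
semicontinuous in $D|_Y$. Operators with a single Jordan block are dense among
the nilpotent ones, so it suffices to bound the dimension for them.

For such an operator, the blocks of $\Sym^2Y$ have sizes $2k-1,2k-5,\dots$, and
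there are $\lceil k/2\rceil$ of them. The dimension of the submodule is at most
the sum of the $m$ largest sizes, where $m=\min(n-k,\lceil k/2\rceil)$. This sum is
\[
m(2k+1-2m)\leq m(2n+1-4m)\leq\Big\lfloor\frac{(2n+1)^2}{16}\Big\rfloor
=\Big\lfloor\frac{n(n+1)}4\Big\rfloor .
\]
Equality is attained in Example \ref{family}, with $l$ the integer nearest to
$(2n+1)/8$ and the $l$ largest blocks. Indeed, $|8l-2n-1|\leq3$, and there are
enough blocks because $l\leq(n+2)/4\leq(n+1)/3$.

\step{5}
It remains to show that the upper bounds are attained for $n\leq4$ and $r\geq3$.
For $n=2$, take Example \ref{family} with $k=l=1$. For $n=3$, take
Example \ref{threefold}. For $n=4$, take coordinates $x,y,z_1,z_2$ of weights
$1,1,r-1,r$, and
\[
D=x\,\partial_y+y^{r-1}\partial_{z_1}+yz_1\,\partial_{z_2}.
\]
Then $\deg_Dz_1=r$ and $\deg_Dz_2=r+2$. All other monomials of weight $r-1$ have
$\deg_D\leq r-1$, and all other monomials of weight $r$ have $\deg_D\leq r+1$. By
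Remark \ref{compute}, $e(\gamma)=2+(r+1)+(r+3)=2r+6$. \epf

{\small
\begin{thebibliography}{OV5}

\bibitem[AZ]{AZ} D. Angella, M. Zedda, {\em Isometric immersions of locally
conformally K\"ahler manifolds}, arXiv:1801.00511.

\bibitem[Br]{Br} M. Brunella, {\em Locally conformally K\"ahler metrics on Kato
surfaces}, Nagoya Math. J. {\bf 202} (2011), 77--81.

\bibitem[Co]{Co} M. Col\c toiu, {\em Traces of Runge domains on analytic
subsets}, Math. Ann. {\bf 290} (1991), 545--548.

\bibitem[CGZ]{CGZ} D. Coman, V. Guedj, A. Zeriahi, {\em Extension of
plurisubharmonic functions with growth control}, J. Reine Angew. Math.
{\bf 676} (2013), 33--49.

\bibitem[De]{De} J.-P. Demailly, {\em Complex analytic and differential
geometry}, online book.

\bibitem[FN]{FN} J. E. Forn\ae ss, R. Narasimhan, {\em The Levi problem on
complex spaces with singularities}, Math. Ann. {\bf 248} (1980), 47--72.

\bibitem[Fr]{Fr} A. Friedman, {\em Foundations of modern analysis}, Dover, 1982.

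\bibitem[GW]{GW} G. Gaeta, S. Walcher, {\em Embedding and splitting ordinary
differential equations in normal form}, J. Differential Equations {\bf 224}
(2006), 98--119.

\bibitem[GO]{GO} P. Gauduchon, L. Ornea, {\em Locally conformally K\"ahler
metrics on Hopf surfaces}, Ann. Inst. Fourier {\bf 48} (1998), 1107--1127.

\bibitem[Ha]{Ha} R. Harvey, {\em Removable singularities for positive currents},
Amer. J. Math. {\bf 96} (1974), 67--78.

\bibitem[KO]{KO} Y. Kamishima, L. Ornea, {\em Geometric flow on compact locally
conformally K\"ahler manifolds}, Tohoku Math. J. {\bf 57} (2005), 201--221.

\bibitem[Ka]{Ka} Ma. Kato, {\em Some remarks on subvarieties of Hopf manifolds},
Tokyo J. Math. {\bf 2} (1979), 47--61.

\bibitem[Mo]{Mo} K. Morvan, {\em Singularities admitting contracting
automorphisms}, arXiv:2412.11583.

\bibitem[OV1]{OVsas} L. Ornea, M. Verbitsky, {\em Embeddings of compact Sasakian
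manifolds}, Math. Res. Lett. {\bf 14} (2007), 703--710.

\bibitem[OV2]{OVpot} L. Ornea, M. Verbitsky, {\em Locally conformal K\"ahler
manifolds with potential}, Math. Ann. {\bf 348} (2010), 25--33.

\bibitem[OV3]{OVnl} L. Ornea, M. Verbitsky, {\em Non-linear Hopf manifolds are
locally conformally K\"ahler}, arXiv:2202.12398.

\bibitem[OV4]{OVcones} L. Ornea, M. Verbitsky, {\em Algebraic cones of LCK
manifolds with potential}, arXiv:2208.05833.

\bibitem[OV5]{OVcoh} L. Ornea, M. Verbitsky, {\em Coherent sheaves on
subvarieties in Hopf manifolds}, arXiv:2606.06072.

\bibitem[St]{St} S. Sternberg, {\em Local contractions and a theorem of
Poincar\'e}, Amer. J. Math. {\bf 79} (1957), 809--824.

\end{thebibliography}
}

\end{document}
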